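# The threshold of Schrödinger–Newton collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Schrödinger–Newton equation indicate that a Gaussian wave packet of width $\sigma$ partly collapses above a mass of about $1.14\,m_\sigma$, where $m_\sigma=(\hbar^2/(G\sigma))^{1/3}$, and disperses below it. Here the existence of a critical mass is proved. The infimum $m_c$ of the masses that keep a permanent core satisfies $0.75\,m_\sigma<m_c<(9\pi/8)^{1/6}m_\sigma$. The upper limit is the mass at which the energy vanishes, so collapse occurs at positive energy. For $m\le 0.75\,m_\sigma$ the whole packet spreads at the free rate, and for every mass some probability escapes to infinity. At $m_c$ itself a third behavior occurs, in which the packet neither collapses nor spreads at the free rate. Apart from the numerical constants, the results hold for every smooth spherical initial state with Gaussian decay.

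## 1. Introduction

If gravity is classical and is sourced by the expectation value of quantum matter, as Møller and Rosenfeld proposed, then a single nonrelativistic particle is expected to obey the Schrödinger–Newton equation [1, 2],

$$
i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\nabla^2\psi-Gm^2\Big(\frac1{|\mathbf x|}*|\psi|^2\Big)\psi . \tag{1}
$$

Proposed tests of this idea depend on the mass at which self-gravity halts the spreading of the packet

$$
\psi(r,0)=(\pi\sigma^2)^{-3/4}e^{-r^2/(2\sigma^2)} . \tag{2}
$$

The natural unit of mass is $m_\sigma=(\hbar^2/(G\sigma))^{1/3}$. Earlier work gives three kinds of information.

- **Simulations.** Harrison, Moroz and Tod [3] saw packets shed probability and approach a rescaled groundstate. Giulini and Grossardt [4] and van Meter [5] located a critical mass for Eq. (2). Van Meter found $1.14\,m_\sigma$ by following the peak of $r^2|\psi|^2$ over a finite time.
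- **The energy criterion.** The energy of the packet vanishes at $m_0=(9\pi/8)^{1/6}m_\sigma\approx1.234\,m_\sigma$. Arriola and Soler [6] showed that negative energy prevents dispersion, and that positive energy makes the second moment grow without bound. Negative energy has accordingly been treated as a prerequisite for collapse [4], and it is the threshold in the Gaussian variational approximation [7]. The collapse reported in [5] below $m_0$ is outside the reach of this criterion.
- **Small data.** Hayashi and Naumkin [8], Kato and Pusateri [9], and recently Pausader and Xie [10] proved modified scattering for sufficiently small data. Their smallness constants are unspecified, so no definite mass is covered.

Because the second moment cannot detect a core surrounded by outgoing waves, "collapse" is defined here through the retained probability

$$
p=\lim_{R\to\infty}\ \liminf_{t\to\infty}\int_{r<R}|\psi|^2\,dV .
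$$

A packet *collapses* if $p>0$. It *spreads freely* if $\sup_{\mathbf x}|\psi|=O(t^{-3/2})$.

**Theorem.** *Let $\psi$ solve Eq. (1) with the initial state (2).*

*(a) For every $m$ there is a speed $v>0$ such that $\liminf_{t\to\infty}\int_{r>vt}|\psi|^2dV>0$. In particular, collapse is never complete.*

*(b) The collapsing masses form an open set containing $[m_0,\infty)$. They therefore include an interval of masses with positive energy.*

*(c) The freely spreading masses form an open set containing $(0,\tfrac34m_\sigma]$. For these masses $t^3|\psi(t\mathbf v,t)|^2$ converges uniformly in $\mathbf v$ to a probability density.*

*(d) The infimum $m_c$ of the collapsing masses satisfies $\tfrac34m_\sigma<m_c<m_0$. At $m=m_c$ the probability in every fixed ball tends to zero in time average, but*

$$
\limsup_{t\to\infty}\ Gm\,t^2\sup_{\mathbf x}|\psi|^2\ \ge\ \frac{3}{128\pi}.
$$

Sec. 2 derives the differential inequalities on which the proof rests. Sec. 3 proves the theorem, and Sec. 4 discusses its implications and limits. No simulation is used.

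## 2. Methods

Lengths are measured in units of $\sigma$ and times in units of $m\sigma^2/\hbar$. This leaves the single parameter $K=(m/m_\sigma)^3$.

Except in Sec. 3.4, the initial state may be any normalized, spherically symmetric Schwartz function, independent of $K$, with $e^{r^2/\beta^2}\psi\in L^2$ for some $\beta>0$. The solution is global and conserves probability and energy. At each fixed time it depends continuously on $K\ge0$ in the norm $\|\nabla\psi\|+\|r\psi\|$ (see [11] for the Cauchy theory). The usual energy estimates keep it in the Schwartz class, which justifies the integrations by parts below. Unmarked norms are $L^2$ norms, and $C$ denotes constants independent of $t$.

Put $u=\sqrt{4\pi}\,r\psi$ and

$$
\rho=|u|^2,\qquad j=\operatorname{Im}\bar uu',\qquad \mu=\int_0^r\rho\,dr,\qquad \langle g\rangle=\int_0^\infty g\rho\,dr .
$$

The gravitational acceleration is $-K\mu/r^2$, with $0\le\mu\le1$. The energy is

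$$
E=\tfrac12\|u'\|^2-W,\qquad W=K\langle\mu/r\rangle .
$$

The magnitude of the potential is at most $K/r$, and also at most $K\langle1/r\rangle\le2K\|u'\|$. Hence $\|u'\|$ and the potential are bounded uniformly in time.

Eq. (1) gives $\partial_t\rho=-j'$ and $\partial_tj=-(|u'|^2)'+\frac14\rho'''-K\mu\rho/r^2$. For a weight $g(t,r)$ with $g_r(t,0)=0$, it follows that

$$
\frac{d^2}{dt^2}\langle g\rangle=\int\big(g_{tt}\rho+2g_{tr}j+g_{rr}|u'|^2\big)dr-\frac14\langle g_{rrrr}\rangle-K\Big\langle\frac{g_r\mu}{r^2}\Big\rangle. \tag{3}
$$

The integral is nonnegative when $g$ is convex in $(t,r)$, since $j^2\le\rho|u'|^2$. For $I=\langle r^2\rangle$, Eq. (3) is the virial identity

$$
\ddot I=4E+2W. \tag{4}
$$

### 2.1. Exterior moments

The first tool is a convex weight, in the manner of the propagation estimates of Graf and Dereziński [12]. Call $\Gamma(z)$ a *ramp* if it is smooth and convex, vanishes for $z\le1$, and is affine for large $z$. Set

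$$
L=(1+t)^{2/3},\qquad z=r/L,\qquad \gamma(t,r)=L\,\Gamma(r/L).
$$

The function $L\Gamma(r/L)$ is convex in $(L,r)$ and nonincreasing in $L$, and $L$ is concave in $t$. Therefore $\gamma$ is convex in $(t,r)$. Fix one ramp $\Gamma_0$ equal to $z-2$ for $z\ge3$, and let $C_0=\frac18\sup|(\Gamma_0^2)''''|$.

**Lemma 1.** *For any ramp, $F=\langle\gamma\rangle$ satisfies*

$$
\ddot F\ge-L^{-2}\big\langle\tfrac14|\Gamma''''(z)|+K\Gamma'(z)/z^2\big\rangle. \tag{5}
$$

*The limits $v_1=\lim\langle r\rangle/t$ and $v_2=\lim I^{1/2}/t$ exist. With $X=(1+\langle\gamma^2\rangle)^{1/2}$ formed from $\Gamma_0$,*

$$
v_2=\sup_{t\ge0}\Big[\dot X(t)-3(C_0+K)(1+t)^{-1/3}\Big]\le\liminf_{t\to\infty}\|u'\|_{L^2(r>L)} . \tag{6}
$$

*Proof.* Eq. (5) follows from Eq. (3), convexity and $L\ge1$.

Now use $\Gamma_0$, for which $0\le\gamma_r\le1$, $|\gamma_t|\le2\dot L$ and $|\gamma-r|\le2L$. Let $Q=\|\gamma_tu-i\gamma_ru'\|$. Since $X\dot X=\operatorname{Re}\int\gamma\bar u(\gamma_tu-i\gamma_ru')\,dr$,

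$$
|\dot X|\le Q\le2\dot L+\|u'\|_{L^2(r>L)} .
$$

For $g=\gamma^2$, convexity of $\gamma$ shows that the integral in Eq. (3) is at least $2Q^2$. Thus

$$
X\ddot X+\dot X^2\ge Q^2-C_0L^{-2}-KL^{-2}X ,
$$

and so $\ddot X\ge-(C_0+K)L^{-2}$. The bracket in Eq. (6) is therefore nondecreasing and bounded. Its limit equals $\lim\dot X=\lim X/t$. As $|X-I^{1/2}|\le1+2L=o(t)$, Eq. (6) follows.

In the same way, Eq. (5) shows that the bounded function $\dot F$ converges, and $|F-\langle r\rangle|\le2L$. Hence $v_1$ exists. ∎

### 2.2. The comoving frame

The second tool is a frame that expands with the packet. Define

$$
a=(2I/3)^{1/2},\qquad y=r/a,\qquad U(t,y)=a^{1/2}e^{-ia\dot ay^2/2}\,u(t,ay),
$$

and let $f=|U|$ and $J=\operatorname{Im}\bar UU'$. In this subsection integrals are over $y$, and $\mu$ is regarded as a function of $y$. Then

$$
\int f^2=1,\qquad\int y^2f^2=\tfrac32,\qquad\int yJ=0,\qquad\partial_t\mu=-J/a^2 .
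$$

Introduce

$$
Z_1^2=\int f'^2-\tfrac32,\qquad Z_2^2=\int\frac{J^2}{f^2},\qquad Z^2=Z_1^2+Z_2^2,
$$

$$
w=\int\frac{\mu f^2}{y}=\frac12\int\frac{\mu^2}{y^2},\qquad N^2=\int\frac{\mu^2f^2}{y^4}=\frac43\int\frac{\mu^3}{y^5}.
$$

Heisenberg's inequality gives $Z_1^2\ge0$. Also $W=Kw/a$, and $KN/a^2$ is the root mean square gravitational acceleration.

The quantity $Z$ is the defect in the uncertainty inequality used for variance estimates in [13]. Pairing such a slowly growing norm with an interaction functional is the mechanism of [10]. The particular pair $(Z,N)$ is chosen here because it gives usable constants.

**Lemma 2.** *The following hold:*

$$
\frac{d}{dt}Z^2=2Ka\dot w,\qquad|\dot Z|\le\frac Ka\Big(N^2-\frac23w^2\Big)^{1/2}, \tag{7}
$$

$$
\Big|\frac{d}{dt}N^2\Big|\le\frac{\Psi(Z)}{a^2},\qquad|\dot N|\le\frac{8\pi}{3}\,a\,\|\psi\|_\infty^2\,Z . \tag{8}
$$

*Here $\Psi$ is a nondecreasing function with*

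$$
\Psi(Z)\le0.195\big(\tfrac43+Z^2\big)^3\ \text{ for all }Z,\qquad\Psi(Z)\le1.54\,Z\ \text{ for }Z^2\le\tfrac4{15}. \tag{9}
$$

*Proof.* Direct substitution gives

$$
Z^2+\tfrac32=\|U'\|^2=\tfrac43I(E+W)-\tfrac16\dot I^2 .
$$

By Eq. (4), its derivative is $\frac43I\dot W+\frac23\dot IW=2Ka\dot w$. Since $\int yJ=0$,

$$
a^2|\dot w|=\Big|\int\Big(\frac{\mu}{y^2}-\frac23wy\Big)J\Big|\le\Big(N^2-\frac23w^2\Big)^{1/2}Z_2 .
$$

This proves Eq. (7). Next,

$$
a^2\Big|\frac{d}{dt}N^2\Big|=4\Big|\int\frac{\mu^2J}{y^5}\Big|\le4PZ_2,\qquad P^2=\int\frac{\mu^4f^2}{y^{10}}=2\int\frac{\mu^5}{y^{11}} .
$$

The bound $P\le N\sup(\mu/y^3)\le\frac{4\pi}3a^3\|\psi\|_\infty^2N$ gives the second part of Eq. (8).

For the first part, let $f'_\pm$ be the positive and negative parts of $f'$. From $1=-2\int yff'\le\sqrt6\,\|f'_-\|$ one obtains $\|f'_-\|^2\ge\frac16$. The function $h(y)=\int_0^yf'_+$ therefore satisfies

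$$
h\ge f,\qquad\|h'\|^2\le\tfrac43+Z_1^2 .
$$

Bliss's inequality [14] states that $\int h^{10}y^{-6}\le c_*\|h'\|^{10}$ when $h(0)=0$, with equality for $y(1+y^4)^{-1/4}$. Thus

$$
c_*=\frac15\Big(\int_0^\infty(1+y^4)^{-5/2}dy\Big)^{-4}=\frac15\Big(\frac14\,\mathrm{Beta}\big(\tfrac14,\tfrac94\big)\Big)^{-4}=0.5615\ldots<\frac9{16}.
$$

Apply Minkowski's inequality in $L^5(dy/y)$ to

$$
\frac{\mu(y)}{y^2}\le\int_0^1\theta\,\frac{h(\theta y)^2}{\theta y}\,d\theta .
$$

This gives $\int\mu^5y^{-11}\le2^{-5}c_*\|h'\|^{10}$, and so $P\le\frac3{16}(\frac43+Z_1^2)^{5/2}$. One may therefore take

$$
\Psi(Z)=\tfrac34\max\big\{(\tfrac43+z_1^2)^{5/2}z_2:\ z_1^2+z_2^2\le Z^2\big\}.
$$

With $\Omega=\frac43+Z^2$, this amounts to maximizing $\omega^5(\Omega-\omega)$ over $\frac43\le\omega\le\Omega$. The unconstrained maximum is $5^5\Omega^6/6^6$, attained at $\omega=5\Omega/6$. When $Z^2\le\frac4{15}$, the constrained maximum is at $\omega=\frac43$. These two facts give Eq. (9). ∎

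## 3. Results

### 3.1. Some probability always escapes

The following form of Hardy's uncertainty principle is Theorem 1 of Escauriaza, Kenig, Ponce and Vega [15], after rescaling.

> Let $\psi\in C([0,T];L^2)$ solve $i\partial_t\psi=-\frac12\nabla^2\psi+\Phi\psi$, with $\Phi$ bounded and $\int_0^T\sup_{r>R}|\Phi|\,dt\to0$ as $R\to\infty$. If $e^{r^2/\beta^2}\psi(0)$ and $e^{r^2/\alpha^2}\psi(T)$ are in $L^2$ and $\alpha\beta<T$, then $\psi=0$.

The gravitational potential satisfies these hypotheses.

**Proposition 1.** *For every $K\ge0$, one has $v_2\ge v_1>0$. The probability in $r>v_1t/2$ has lower limit at least $v_1^2/(4v_2^2)$.*

*Proof.* Suppose that $v_1=0$. It will be shown that $\psi(T)$ then has Gaussian decay with a width of order $\sqrt T$, which is too narrow for Hardy's principle.

*Step 1: $\langle z^n\rangle$ is bounded in time for every integer $n\ge2$.* Let $\chi$ be smooth and nondecreasing, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. For $A\ge2$, take the ramp with

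$$
\Gamma''(z)=z^{n-2}\chi(z)\big(1-\chi(z/A)\big).
$$

Uniformly in $A$, the quantity averaged in Eq. (5) is at most $Cz^{n-3}$, and it vanishes for $z\le1$. Its average is bounded trivially for $n=2,3$, and by induction for larger $n$. Hence $\ddot F\ge-C(1+t)^{-4/3}$, with $C$ independent of $A$.

For fixed $A$ the ramp grows linearly, so $v_1=0$ implies $F=o(t)$. The nondecreasing function $\dot F-3C(1+t)^{-1/3}$ must then tend to zero, so it is nonpositive. Integration gives $F\le F(0)+\frac92CL$, and $F(0)$ is bounded independently of $A$. Divide by $L$ and let $A\to\infty$. Monotone convergence proves the claim.

*Step 2: the moments have Gaussian size.* For even $n\ge4$, put $R_n=\langle r^n\rangle^{1/n}$. By Step 1, $R_n=o(t)$.

Write $|u'|^2=|u|'^2+j^2/\rho$. The Cauchy–Schwarz inequality and the weighted Hardy inequality give

$$
\int r^{n-2}|u'|^2dr\ \ge\ R_n^{n-2}\dot R_n^2+\tfrac14(n-3)^2\langle r^{n-4}\rangle .
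$$

Insert this in Eq. (3) with $g=r^n$. The terms in $\dot R_n^2$ cancel, leaving

$$
R_n^{n-1}\ddot R_n\ge-\tfrac14(n-1)(n-3)\langle r^{n-4}\rangle-K\langle r^{n-3}\rangle .
$$

By Hölder's inequality,

$$
\ddot R_n\ge-\frac{n^2}{4R_n^3}-\frac K{R_n^2}.
$$

Thus $\frac12\dot R_n^2-n^2/(8R_n^2)-K/R_n$ is nondecreasing while $\dot R_n>0$. If this expression and $\dot R_n$ were ever positive together, $R_n$ would grow at least linearly. It follows that, at all times,

$$
\frac{d}{dt}R_n^2\le\sqrt{n^2+8KR_n}\le n+\frac{2K}{n}(1+R_n^2).
$$

The initial Gaussian decay gives $R_n(0)^2\le C_1n$, with $C_1$ independent of $n$. Fix $T$. Gronwall's inequality yields

$$
R_n(T)^2\le n(C_1+T+1)
$$

for all sufficiently large even $n$.

*Step 3: contradiction.* Take $\alpha^2=12(C_1+T+1)$. Since $k^k/k!\le e^k$ and $4e<12$, the series

$$
\langle e^{2r^2/\alpha^2}\rangle=\sum_k\frac{2^k\langle r^{2k}\rangle}{\alpha^{2k}k!}
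$$

converges at time $T$. For large $T$ one has $\alpha\beta<T$, so $\psi=0$. This contradicts the normalization, and therefore $v_1>0$.

Finally, let $q$ be the probability in $r>v_1t/2$. Then $\langle r\rangle\le v_1t/2+(Iq)^{1/2}$, which gives the stated bound. ∎

The decay hypothesis cannot be weakened to exponential decay, because the groundstate decays exponentially and emits nothing.

### 3.2. The collapsed core

Define the *binding energy*

$$
B=\tfrac12v_2^2-E .
$$

Lieb [16] showed that a state of squared norm $q$ has energy at least $-e_0K^2q^3$, with equality for the rescaled groundstate. Here $e_0\approx0.054$, and $-3e_0$ is the eigenvalue $-0.163$ quoted in [5]. The exact value is not needed below.

**Proposition 2.** *The function $B(K)$ is lower semicontinuous, and*

$$
\lim_{t\to\infty}\frac1t\int_0^tW\,dt'=2B,\qquad e_0K^2p^3\ge B. \tag{10}
$$

*If $B=0$, the probability in every fixed ball tends to zero in time average. Thus the packet collapses if and only if $B>0$.*

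*Proof.* Eq. (6) expresses $v_2$ as a supremum of continuous functions of $K$. Since $v_2\ge0$ and $E$ is continuous in $K$, $B$ is lower semicontinuous.

By Eq. (4), the function $H=I-2Et^2$ is convex, with $\ddot H=2W$ and $H/t^2\to2B$. Convexity implies $\dot H/t\to4B$, which is the first part of Eq. (10). In particular $B\ge0$. The statement for $B=0$ follows from $W\ge K\mu(R)^2/(2R)$.

For $R\ge1$, let $\eta(r)$ equal 1 on $[0,R]$ and fall linearly to 0 at $2R$. Then

$$
\|(\eta u)'\|^2\le\|u'\|_{L^2(r<2R)}^2+C/R,\qquad W[\eta u]\ge W[u]-K/(2R).
$$

The second bound holds because the spherical Newtonian kernel is $1/\max(r,r')$. Once $L\ge2R$, Lieb's inequality therefore gives

$$
-e_0K^2\mu(2R)^3\le E[\eta u]\le E-\tfrac12\|u'\|_{L^2(r>L)}^2+C/R .
$$

By Eq. (6), the upper limit of the right side is at most $-B+C/R$. Letting $t\to\infty$ and then $R\to\infty$ completes the proof. ∎

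Proposition 1 gives the strict inequality $B>-E$. Eq. (10) thus sharpens the energy estimate $e_0K^2p^3\ge-E$ for the remnant (compare [3]), and it gives a nonzero bound when $E=0$.

### 3.3. Free spreading

**Proposition 3.** *For $K>0$ the following are equivalent:*

*(i) the packet spreads freely;*

*(ii) $\limsup_{t\to\infty}Kt^2\|\psi\|_\infty^2<3/(128\pi)$;*

*(iii) $N$ is bounded in time.*

*They imply that $B=0$ and that $t^3|\psi(t\mathbf v,t)|^2$ converges uniformly to a probability density. The set of $K\ge0$ satisfying (iii) is relatively open and contains 0.*

*Proof.* By Proposition 1, $a/t$ has a positive limit. Clearly (i) implies (ii).

*(ii) implies (iii).* Eqs. (7) and (8) give, for large $t$,

$$
t\dot Z\le b_1N,\qquad t\dot N\le b_2Z,\qquad b_1b_2<\frac{8\pi}3\cdot\frac3{128\pi}=\frac1{16},
$$

with positive constants $b_1,b_2$. Hence $Z=O(t^\theta)$ for some $\theta<\frac14$.

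If $\theta<\frac16$, Eqs. (8) and (9) show that $N$ is bounded. Otherwise they show that $N=O(t^{\theta'})$ for every $\theta'>3\theta-\frac12$, and Eq. (7) gives the same bound for $Z$. The map $\theta\mapsto3\theta-\frac12$ triples the distance from $\frac14$. Finitely many repetitions therefore bring the exponent below $\frac16$.

*(iii) implies (i).* This step is the phase correction familiar from [8–10]. For $t\ge1$, put

$$
\phi(t,\mathbf v)=t^{3/2}e^{-it|\mathbf v|^2/2}\psi(t\mathbf v,t),\qquad V=|\mathbf v|^{-1}*|\phi|^2 .
$$

Then

$$
i\partial_t\phi=-\frac1{2t^2}\nabla^2\phi-\frac KtV\phi .
$$

Since $\|\phi\nabla V\|=(t/a)^2N$ is bounded, differentiating this equation gives $\|\nabla\phi\|=O(\log t)$. The Hardy and Sobolev inequalities give

$$
\|\nabla V\|_\infty+\|\nabla^2V\|_{3}\le C\|\nabla\phi\|^2 ,
$$

where $\nabla^2V=-4\pi|\phi|^2$. Differentiating the equation twice then gives $\|\nabla^2\phi\|=O(\log^4t)$.

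Set $\tilde\phi=\phi\exp\big(-iK\int_1^tV\,dt'/t'\big)$. The preceding bounds yield

$$
\|\partial_t\tilde\phi\|=O(t^{-2}\log^4t),\qquad\|\tilde\phi\|_{H^2}=O(\log^6t).
$$

Apply $\|g\|_\infty\le C\|g\|^{1/4}\|g\|_{H^2}^{3/4}$ to differences of $\tilde\phi$ on the intervals $[2^k,2^{k+1}]$. The resulting bounds are summable in $k$, so $\tilde\phi$ converges in $L^2\cap L^\infty$. This proves (i) and the convergence of the density.

Moreover $w\le(3/2)^{1/2}N$, so $W=O(1/t)$. Hence $B=0$ and $E=\frac12v_2^2>0$.

*Openness.* At $K=0$, $Z$ is constant, so Eq. (8) gives (iii). Now suppose that $N\le N_1$ at some $K_1$. Then $E>0$, and $Z\le C\log t$ for $t\ge2$.

By Eq. (4), $a\ge ct$ for large $t$, uniformly for $K$ near $K_1$. Fix a large $t_1$. For $K$ sufficiently close to $K_1$, continuity gives $N(t_1)\le N_1+1$ and $Z(t_1)\le C\log t_1+1$.

As long as $N\le N_1+2$, Eq. (7) gives $Z\le C'\log t$. By Eq. (8), $N^2$ then increases by at most

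$$
C''\int_{t_1}^\infty t^{-2}\log^6t\,dt ,
$$

where $C'$ and $C''$ are independent of $t_1$. This is less than 1 when $t_1$ is large, so $N$ never reaches $N_1+2$. ∎

### 3.4. Light Gaussian packets

**Proposition 4.** *For the initial state (2) and $0<K\le27/64$, the packet spreads freely.*

*Proof.* Initially $a=1$, $\dot a=0$, $Z=0$ and $w=w_0=(2\pi)^{-1/2}$. The energy is $E=\frac34-Kw_0>0$. The initial acceleration is determined by

$$
\frac{\mu}{y^2}=\frac{4y}{\sqrt\pi}\int_0^1s^2e^{-s^2y^2}ds ,
$$

from which

$$
N(0)^2=\frac{24}\pi\int_0^1\!\!\int_0^1\frac{s^2q^2\,dq\,ds}{(1+s^2+q^2)^{5/2}}
=\frac8\pi\int_0^1\frac{s^2\,ds}{(1+s^2)(2+s^2)^{3/2}}=\frac8{\sqrt3\,\pi}-\frac43 .
$$

*Step 1: the expansion rate.* Eq. (4) shows that $\dot a\ge0$. Integrating Eq. (7) by parts gives

$$
K(w-w_0)=\frac{Z^2}{2a}+\int_0^t\frac{Z^2\dot a}{2a^2}\,dt'\ge0 .
$$

Use the time $\ell=\int_0^tdt'/a$, which ranges over $[0,\infty)$, and let $\kappa=\frac23Kw_0<0.1128$. Eq. (4) becomes

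$$
\frac{d^2a}{d\ell^2}=(1-2\kappa)a+\frac23Kw\ \ge\ a-\kappa(2a-1)\ \ge\ 0.88^2a+0.1128 .
$$

Comparison with the corresponding linear equation gives

$$
a\ge1+1.145\big(\cosh(0.88\ell)-1\big)\ge\max\big\{1+0.443\ell^2,\ 0.56\,e^{0.88\ell}\big\}. \tag{11}
$$

*Step 2: a barrier.* Set $M=(N^2-\frac23w_0^2)^{1/2}$. Since $w\ge w_0$, Lemma 2 gives

$$
\frac{dZ}{d\ell}\le KM,\qquad\frac{d}{d\ell}M^2\le\frac{\Psi(Z)}a .
$$

Also $M(0)^2=0.03077\ldots<0.18^2$. It will be shown that $M<0.18(1+\ell)$ for all $\ell$.

Suppose not. Up to the first time of equality,

$$
Z\le\zeta(\ell):=0.076\,(\ell+\ell^2/2).
$$

At that time $dM^2/d\ell\ge0.0648(1+\ell)$. A contradiction therefore follows from

$$
\Psi(\zeta)/a<0.0648\,(1+\ell)\qquad\text{for all }\ell\ge0. \tag{12}
$$

For $\ell\le2.8$ one has $\zeta^2<\frac4{15}$. By Eqs. (9) and (11), it suffices that $1.81(\ell+\ell^2/2)<(1+\ell)(1+0.443\ell^2)$, that is,

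$$
1-0.81\ell-0.462\ell^2+0.443\ell^3>0 .
$$

The minimum of this cubic on $\ell\ge0$ is attained near $\ell=1.20$ and exceeds $0.12$.

For $\ell\ge2.8$, put $x=1+\ell$ and $b=0.88/3$. Since $\zeta\le0.038x^2$,

$$
\tfrac43+\zeta^2\le(S_1+S_2)\,x^{1/3}e^{bx},
$$

where

$$
S_1=\tfrac43x^{-1/3}e^{-bx},\qquad S_2=0.001444\,x^{11/3}e^{-bx}.
$$

The function $S_1$ decreases, and $S_2$ increases up to its maximum at $x=12.5$. Evaluation at the endpoints and at this maximum gives the following upper bounds.

| $x$ | $[3.8,5]$ | $[5,7]$ | $[7,9]$ | $[9,11]$ | $[11,\infty)$ |
|---|---|---|---|---|---|
| $S_1$ | 0.281 | 0.180 | 0.090 | 0.046 | 0.024 |
| $S_2$ | 0.122 | 0.233 | 0.326 | 0.378 | 0.389 |

Thus $S_1+S_2<0.425$. Eqs. (9) and (11) now give

$$
\frac{\Psi(\zeta)}a\le\frac{0.195\,(0.425)^3\,e^{0.88}}{0.56}\,x<0.0645\,x .
$$

This proves Eq. (12).

*Step 3: conclusion.* The bound $Z\le\zeta$ now holds for all $\ell$. Since $\Psi(\zeta)$ grows polynomially and $a$ grows exponentially, $\int_0^\infty\Psi(Z)a^{-1}d\ell$ is finite. Hence $N$ is bounded, and Proposition 3 applies. ∎

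### 3.5. The critical mass

*Proof of the Theorem.* Part (a) is Proposition 1.

By Proposition 2, the collapsing set is $\{K:B>0\}$, and it is open. Whenever $E\le0$, Proposition 1 gives $B\ge\frac12v_2^2>0$. For the Gaussian, $E=\frac34-K/\sqrt{2\pi}$, so $E\le0$ means $m\ge m_0$. This proves (b).

Part (c) follows from Propositions 3 and 4.

The collapsing and freely spreading sets are open and disjoint. Hence $m_c$ belongs to neither, and $\frac34m_\sigma<m_c<m_0$. At $m_c$ one has $B=0$, so Proposition 2 gives dispersion in time average. Condition (ii) of Proposition 3 must fail there. Restoring units turns $Kt^2|\psi|^2$ into $Gm\,t^2|\psi|^2$, which proves (d). ∎

Only Proposition 4 and the value of $m_0$ used the Gaussian form. Every initial state allowed in Sec. 2 therefore has a positive critical mass, strictly below its zero-energy mass, with the behavior described in (d).

## 4. Discussion

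Three features of the simulations in [5] have been proved: light packets spread entirely, heavy packets both retain and emit probability, and collapse begins at positive energy. The mechanism for the last is that a Gaussian tail always carries energy to infinity, leaving the interior more tightly bound than the total energy suggests.

The division into collapse and free spreading is not exhaustive, however. At the critical mass no core survives, yet the peak density is at least of order $1/(Gt^2)$ at arbitrarily late times, as for marginally bound dust. A freely spreading packet has peak density of order $t^{-3}$.

The analysis also supplies an exact replacement for the escape-velocity test used in [5]. By Eq. (6) and Proposition 2, a packet with $E\ge0$ collapses if and only if

$$
\dot X(t)>\sqrt{2E}+3(C_0+K)(1+t)^{-1/3}
$$

at some finite time.

Several questions remain open. The value $1.14\,m_\sigma$ lies in the proved interval but is not established here, and the gap between $m_c$ and $m_0$ has not been quantified. More than one transition between $\frac34m_\sigma$ and $m_0$ has not been excluded. Nor has the core been shown to converge to the groundstate.

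For experiment, the proved interval already fixes the scale to within a factor of 1.65. With $\sigma=1\,\mu\mathrm m$, the unit $m_\sigma$ is about $3.3\times10^9$ u. Under Eq. (1), such a packet disperses completely below $2.4\times10^9$ u and keeps a permanent core above $4.1\times10^9$ u.
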